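\documentclass[12pt,leqno,oneside]{amsart}

\usepackage{mathrsfs,amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ov}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PSH}{\operatorname{PSH}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\hM}{\widehat{\mathscr{M}}}
\newcommand{\meq}{\mu_{\rm eq}}

\begin{document}

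\title[Equidistribution for arbitrary coefficient laws]
{Mass and zero equidistribution for random holomorphic sections
with arbitrary coefficient laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random holomorphic sections of a big line bundle with a
continuous metric and a Bernstein--Markov measure. For every law of
the independent, identically distributed coefficients and every
sequence of orthonormal bases, we give necessary and sufficient
conditions for equidistribution of the $L^2$-normalized mass, in
probability and, for independent rows, almost surely. No moment or
centering assumption is made. As consequences we determine the laws
that work for all bases and the bases that work for all laws with
negligible mean. We also prove almost-sure equidistribution of zeros
for all nondegenerate laws under sharp logarithmic moment conditions,
in every dimension and every orthonormal basis.
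\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A holomorphic section of a Hermitian line bundle determines a mass
measure and a zero divisor. For Gaussian sections of high powers of a
positive line bundle both become equidistributed, by the work of
Shiffman--Zelditch \cite{SZ}. For other coefficient laws unitary
invariance is lost, and the outcome may depend on the law and on the
orthonormal basis.

Bayraktar \cite{Bay} proved mass equidistribution for sub-Gaussian
coefficients. Recently Bayraktar--Bojnik \cite{BB} found the sharp
moment conditions when the coefficients are centered and the mass is
divided by the dimension of the space of sections. Their converse rests
on the total mass. It therefore does not apply to the probability
measure with density $|s|^2/\|s\|^2$, which is the object studied in
quantum ergodicity. For this measure they obtain only sufficient
conditions, all of which require finite variance.

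We remove the centering and moment assumptions and characterize the
convergence of this measure for each law and each sequence of bases.
The characterization yields an extension of \cite[Theorem~1.1]{BB} to
all laws and all deterministic normalizations. By a separate argument
we also obtain the sharp conditions for zeros.

\subsection{Random sections and mass measures}

We work in the geometric setting of \cite{BB}. Thus $L$ is a big line
bundle with a continuous metric $h$ over a compact connected complex
manifold $X$ of dimension $n\geq1$. The probability measure $\mu$ has
non-pluripolar support $K$ and is Bernstein--Markov for $(K,h)$, and
$\meq$ is the equilibrium measure; see Section~\ref{S:Geometry}. The
space $H^0(X,L^k)$ has dimension
$N_k\sim\operatorname{vol}(L)k^n/n!$ and carries the norm
$\|s\|_k^2=\int|s|_{h^k}^2\,d\mu$. Only large $k$ are considered.

Fix orthonormal bases $\{S_{j,k}\}_{j=1}^{N_k}$, and let $\xi$ be
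\emph{any} complex random variable with $\P(\xi\neq0)>0$. Let each row
$\xi_k=(\xi_{1,k},\ldots,\xi_{N_k,k})^T$ consist of independent copies
of $\xi$, and put
\[
s_k=\sum_{j=1}^{N_k}\xi_{j,k}S_{j,k},\qquad
\cM_{s_k}=\frac{|s_k|^2_{h^k}}{N_k}\,d\mu,\qquad
\hM_{s_k}=\frac{|s_k|^2_{h^k}}{\|s_k\|_k^2}\,d\mu,\qquad
y_k=\frac{\xi_k}{\|\xi_k\|}.
\]
Write $\Sigma_k=\sum_jS_{j,k}$ and $\be=N_k^{-1/2}(1,\ldots,1)^T$. The
event $\xi_k=0$ has exponentially small probability, and on it we set
$y_k=\be$ and $\hM_{s_k}=\hM_{\Sigma_k}$. The rows are \emph{nested} if
$\xi_{j,k}$ does not depend on $k$. Convergence of measures and
currents is always weak convergence.

For $\E\xi=0$, Theorem~1.1 and Proposition~B.1 of \cite{BB} state the
following. One has $\cM_{s_k}\to\meq$ in probability if and only if
$\E|\xi|^2=1$. In that case the convergence is almost sure for nested
rows. It is almost sure for every coupling of the rows if also
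$\E|\xi|^{2+2/n}<\infty$, and this moment is necessary for pairwise
independent rows.

\subsection{A complete criterion for mass equidistribution}

Let $\mu_k=N_k^{-1}\sum_j|S_{j,k}|^2_{h^k}\,d\mu$. For
$f\in\mathcal C^0(K,\R)$, let $F_k(f)$ be the trace-free Toeplitz
matrix with entries
\[
F_k(f)_{ij}=\int_Kf\,h^k(S_{j,k},S_{i,k})\,d\mu-\mu_k(f)\delta_{ij}.
\]
The failure of the basis sections to equidistribute is measured by
\[
q_k(f)=\frac1{N_k}\sum_jF_k(f)_{jj}^2,\qquad
b_k(f,\eps)=\frac1{N_k}\#\{j:|F_k(f)_{jj}|>\eps\}.
\]

The next quantities depend only on the law and on $N_k$. Define
$t_k>0$ and $\eta_k\in(0,1]$ by
\begin{equation}\label{e:t-eta}
N_k\,\E\min\{|\xi|^2/t_k,1\}=1,\qquad
\eta_k=N_k\,\E\min\{|\xi|^4/t_k^2,1\}.
\end{equation}
For $0<\eps<1$, let $r_k(\eps)$ be the least number of coefficients
that carry a fraction $\eps$ of $\|\xi_k\|^2$:
\[
r_k(\eps)=\min\Bigl\{\#J:\ \sum_{j\in J}|y_{j,k}|^2\geq\eps\Bigr\}.
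\]
Finally put $\lambda=|\E\xi|^2/\E|\xi|^2$ if $\E|\xi|^2<\infty$, and
$\lambda=0$ otherwise. The \emph{mean condition} is
\begin{equation}\label{e:mean}
\lambda=0\qquad\text{or}\qquad\hM_{\Sigma_k}\to\meq.
\end{equation}

\begin{Theorem}\label{T:main}
For every coefficient law and every sequence of orthonormal bases, the
following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hM_{s_k}\to\meq$ in probability if and only if \eqref{e:mean}
holds and $\eta_k\,q_k(f)\to0$ for every $f\in\mathcal C^0(K,\R)$.
\item Let the rows be pairwise independent. Then $\hM_{s_k}\to\meq$
almost surely if and only if \eqref{e:mean} holds and, for all
$f\in\mathcal C^0(K,\R)$ and $0<\eps<1$,
\begin{gather}
\sum_k\E\Bigl[\bigl(b_k(f,\eps)/4\bigr)^{r_k(\eps)}\Bigr]<\infty,
\label{e:diag}\\
\sum_k\sum_{i\neq j}
\P\bigl(|\Re(F_k(f)_{ij}\,\ov y_{i,k}y_{j,k})|>\eps\bigr)<\infty.
\label{e:pair}
\end{gather}
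\end{enumerate}
The conditions in \textup{(ii)} are sufficient for every coupling of
the rows. Condition \eqref{e:pair} holds automatically if $n\geq2$ or
$\E|\xi|^2<\infty$.
\end{Theorem}

There are thus exactly three obstructions. The mean may contribute a
deterministic section that does not equidistribute. A few large
coefficients may fall on basis sections that do not equidistribute. On
a curve, two large coefficients may also fall on a pair of interfering
basis sections; Example~\ref{Ex:torus} shows that this does occur.

The closest probabilistic work is that of Dong--Heiny--Yao \cite{DHY}.
For real symmetric laws with regularly varying tails, they show that
the off-diagonal part of a self-normalized quadratic form vanishes in
probability, and they find the limit law of the diagonal part. They
also show that the diagonal part concentrates in the domain of
attraction of the normal law. We use the same splitting. To reach
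arbitrary laws and almost-sure convergence, we condition on the values
of the coefficients and use only the randomness of their order.

\subsection{Sharp conditions on the law and on the bases}

We consider three modes of convergence:
\begin{enumerate}
\item[(P)] in probability;
\item[(I)] almost surely, the rows being pairwise independent;
\item[(N)] almost surely, the rows being nested.
\end{enumerate}
To each mode we attach two conditions on $\xi$, where $x\to\infty$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&\text{mass condition}&\text{logarithmic condition}\\ \hline
\text{(P)}&x^2\,\P(|\xi|>x)=o\bigl(\E|\xi|^2\1_{\{|\xi|\leq x\}}\bigr)
&\P(\log|\xi|>x)=o(x^{-n})\\
\text{(I)}&\E|\xi|^{2+2/n}<\infty&\E(\log^+|\xi|)^{n+1}<\infty\\
\text{(N)}&\E|\xi|^2<\infty&\E(\log^+|\xi|)^{n}<\infty
\end{array}
\]
We call the bases \emph{localized} if $\liminf_kq_k(f)>0$ for some $f$.
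Such bases always exist (Lemma~\ref{L:bases}). The monomials on
$\mathbf P^1$ with the Fubini--Study data are localized, by the
computation in \cite[Example~5.9]{BB}.

\begin{Theorem}\label{T:moments}
Fix one of the three modes, and understand convergence and the mass
condition accordingly.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any prescribed bases, there are constants $c_k>0$ with
$c_k^{-1}|s_k|^2_{h^k}\,d\mu\to\meq$ if and only if \eqref{e:mean} and
the mass condition hold. In that case $c_k\sim t_k$ and
$\hM_{s_k}\to\meq$.
\item For localized bases, $\hM_{s_k}\to\meq$ if and only if
\eqref{e:mean} and the mass condition hold.
\item $\hM_{s_k}\to\meq$ for every sequence of bases if and only if
$\lambda=0$ and the mass condition holds.
\end{enumerate}
\end{Theorem}

Since $t_k/N_k\to\E|\xi|^2$, the equivalences of
\cite[Theorem~1.1]{BB} are the case $\E\xi=0$, $c_k=N_k$ of (i). Part
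(ii) supplies the converses missing in \cite{BB}. It shows that the
moments used there for the self-normalized mass are sharp for
almost-sure convergence, but not for convergence in probability. For
instance, the positive law with $\P(\xi>x)=x^{-2}$ for $x\geq1$ gives
equidistribution in probability in every basis.

Theorem~\ref{T:main} also answers the dual question.

\begin{Corollary}\label{C:bases}
Fix the bases. Then $\hM_{s_k}\to\meq$ in mode \textup{(P)} for every
law with $\lambda=0$ if and only if the bases are quantum ergodic, that
is, $q_k(f)\to0$ for all $f$. The same holds in mode \textup{(I)} if
and only if, for all $f$ and $\eps>0$,
\begin{equation}\label{e:universal}
\sum_kb_k(f,\eps)<\infty\quad\text{and}\quad
\sum_k\frac{\#\{(i,j):i\neq j,\ |F_k(f)_{ij}|>\eps\}}{N_k^2}<\infty.
\end{equation}
\end{Corollary}

\subsection{Zeros without a bulk hypothesis}

Write $h=h_0e^{-\phi}$ with $h_0$ smooth, and let $\theta=c_1(L,h_0)$.
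Let $P_K\phi$ be the equilibrium potential, and set
\[
T_{\rm eq}=\theta+dd^cP_K\phi,\qquad
u_k=\frac1k\log|s_k|^2_{h_0^k},\qquad
\mathcal L(\rho)=\sup_{z\in\C}\P(|\xi-z|\leq\rho).
\]
In \cite[Corollary~4.5]{BB}, the convergence
$k^{-1}[Z_{s_k}]\to T_{\rm eq}$ is deduced from mass equidistribution.
This requires centered coefficients of finite variance, and it requires
$\meq$ to be carried by the interior of its support. None of these
assumptions is needed.

\begin{Theorem}\label{T:zeros}
Suppose that $\xi$ is not almost surely constant.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\eps>0$ there is $c>0$, independent of the law and the
bases, such that for all large $k$
\[
\P\Bigl(\|u_k-P_K\phi\|_{L^1(X)}>\eps,\ \max_j|\xi_{j,k}|\leq e^{ck}\Bigr)
\leq c^{-1}\mathcal L(e^{-ck})^{ck^n}.
\]
\item For any prescribed bases and in each mode, $u_k\to P_K\phi$ in
$L^1(X)$ if and only if the logarithmic condition holds. The condition
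for \textup{(I)} is sufficient for every coupling.
\item In each mode, $k^{-1}[Z_{s_k}]\to T_{\rm eq}$ for every sequence
of bases if and only if the logarithmic condition holds.
\end{enumerate}
\end{Theorem}

Conditions of this kind originate with Ibragimov--Zaporozhets \cite{IZ}
for Kac polynomials. Dauvergne \cite{Dau} settled modes (P) and (N) for
sequences of asymptotically minimal polynomials in one variable.
Convergence in probability for polynomial ensembles in $\C^n$,
including weighted orthonormal ones, is due to
Bayraktar--Bloom--Levenberg \cite{BBL} and Bloom--Dauvergne--Levenberg
\cite{BDL}. For monomial ensembles with nested coefficients,
Bayraktar--Bojnik \cite{BB2} prove almost-sure convergence when $n>2$,
and along sparse subsequences when $n\leq2$. The theorem of
Bayraktar--Coman--Marinescu--Nguy\^en \cite{BCMN} covers big line
bundles, but its hypothesis excludes iid coefficients with atoms.

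The main new point in Theorem~\ref{T:zeros} is the exponential bound
(i), which gives almost-sure convergence for all laws, bases and
dimensions at once. For laws with bounded density it has the form
$e^{-c'k^{n+1}}$ found by Shiffman--Zelditch--Zrebiec \cite{SZZ} for
Gaussian sections of positive bundles.

We do not characterize, basis by basis, the convergence of zero
currents when the logarithmic condition fails, nor that of $\hM_{s_k}$
in mode (N) for non-localized bases.

\medskip
\noindent\textbf{Organization.}
Section~\ref{S:Geometry} collects the geometric input. The results on
mass are proved in Section~\ref{S:Mass} and those on zeros in
Section~\ref{S:Zeros}. The appendices contain the estimates for
permuted vectors and for dominant coefficients.

\section{Equilibrium potentials and Toeplitz operators}
\label{S:Geometry}

\subsection{Equilibrium potentials}

We use $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that
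$\theta+dd^cu_k=k^{-1}[Z_{s_k}]$, and we fix a smooth volume form $dV$.
The equilibrium potential is the $\theta$-psh function
\[
P:=P_K\phi=\bigl(\sup\{u\in\PSH(X,\theta):u\leq\phi\text{ on }K\}\bigr)^*.
\]
The probability measure $\meq$ is its normalized non-pluripolar
Monge--Amp\`ere measure; in particular it has no atoms. The
Bernstein--Markov property means that
$\sup_K|s|_{h^k}\leq C_\eps e^{\eps k}\|s\|_k$ for every $\eps>0$ and
all $s\in H^0(X,L^k)$. By the definition of $P$,
\begin{equation}\label{e:envelope}
\frac1k\log|s|^2_{h_0^k}\leq P+\frac1k\log\sup_K|s|^2_{h^k}.
\end{equation}
Hence there is $C_0$ with
\begin{equation}\label{e:norms}
e^{-C_0k}\|s\|_k\leq\sup_X|s|_{h_0^k}\leq e^{C_0k}\|s\|_k.
\end{equation}

We use the following standard facts, which follow from
\cite[Section~3.2]{Hor} and the connectedness of $X$. The set
$\{u\in\PSH(X,\theta):\sup_Xu=0\}$ is compact in $L^1(X)$, and
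$u\mapsto\theta+dd^cu$ maps it homeomorphically onto its image. If
$\theta$-psh functions $v_j$ converge to $v$ in $L^1$, then
$\limsup_j\sup_Ev_j\leq\sup_Ev$ for compact $E$ (Hartogs' lemma). On an
open set, the supremum of a $\theta$-psh function equals its essential
supremum.

We also need \cite[Theorem~1.1]{BCMN}. In our notation it states that,
for continuous $\chi$ on $X$ and $m\to\infty$,
\begin{equation}\label{e:BCMN}
\frac1m\log\max\Bigl\{|\sigma|^2_{h_0^m}:\sigma\in H^0(X,L^m),\
\int_X|\sigma|^2_{h_0^m}e^{-m\chi}\,dV=1\Bigr\}\longrightarrow P_X\chi
\quad\text{in }L^1(X).
\end{equation}
It implies the following form of Siciak's description of the envelope.

\begin{Lemma}[Extremal sections]\label{L:Siciak}
Let $B\subset X$ be open and nonempty, and let $a<\sup_BP$. There are
$m\geq1$ and $\sigma\in H^0(X,L^m)$ with $\sup_K|\sigma|_{h^m}\leq1$
and $\sup_B|\sigma|^2_{h_0^m}>e^{ma}$.
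\end{Lemma}

\begin{proof}
As $B$ is open, there are $\gamma>0$ and $u\in\PSH(X,\theta)$ with
$u\leq\phi$ on $K$ and $\sup_Bu>a+2\gamma$. Write $u$ as a decreasing
limit of continuous functions. By Dini's theorem one of them, $\chi$,
satisfies $\chi\leq\phi+\gamma$ on $K$. Since $P_X\chi\geq u$, we have
$P_X\chi>a+2\gamma$ on a subset of $B$ of positive measure. So for all
large $m$ some $\sigma$ normalized as in \eqref{e:BCMN} satisfies
$\sup_B|\sigma|^2_{h_0^m}>e^{m(a+2\gamma)}$. The submean inequality on
small balls and the continuity of $\chi$ give
$|\sigma|^2_{h_0^m}e^{-m\chi}\leq e^{m\gamma}$ on $X$ for large $m$.
Thus $|\sigma|^2_{h^m}\leq e^{2m\gamma}$ on $K$, and
$e^{-m\gamma}\sigma$ has the required properties.
\end{proof}

\subsection{Toeplitz matrices}

The matrix $F_k(f)$ is Hermitian and trace-free, and
$\|F_k(f)\|_{\rm op}\leq2\|f\|_\infty$. Expanding $|s_k|^2_{h^k}$ gives
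\begin{equation}\label{e:quadratic}
\hM_{s_k}(f)-\mu_k(f)=y_k^*F_k(f)y_k,\qquad
\hM_{\Sigma_k}(f)-\mu_k(f)=\be^*F_k(f)\be.
\end{equation}
By \cite[Proposition~2.2]{BB}, which rests on theorems of
Berman--Boucksom--Witt Nystr\"om \cite{BBWN} and of Finski,
\begin{equation}\label{e:traces}
\mu_k(f)\to\meq(f),\qquad
N_k^{-1}\Tr\bigl(F_k(f)^2\bigr)\to\meq(f^2)-\meq(f)^2.
\end{equation}

\begin{Lemma}\label{L:bases}
There exist localized bases, and there exist bases with
$\hM_{\Sigma_k}\not\to\meq$.
\end{Lemma}

\begin{proof}
Since $\meq$ has no atoms, the second limit in \eqref{e:traces} is
positive for some $f$. A change of basis conjugates $F=F_k(f)$ by a
unitary matrix. If we make $F$ diagonal, then $q_k(f)=\Tr(F^2)/N_k$. If
we make $\be$ an eigenvector for an eigenvalue of largest modulus, then
$(\be^*F\be)^2\geq\Tr(F^2)/N_k$.
\end{proof}

\section{Mass equidistribution}\label{S:Mass}

We say that $Z_k\to0$ \emph{completely} if
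$\sum_k\P(|Z_k|>\eps)<\infty$ for all $\eps>0$. This implies almost-sure
convergence. For pairwise independent $Z_k$ the two are equivalent, by
the pairwise independent form of the second Borel--Cantelli lemma.

Since $\mathcal C^0(K,\R)$ is separable, \eqref{e:quadratic} and
\eqref{e:traces} show that $\hM_{s_k}\to\meq$ in probability, or almost
surely, if and only if $y_k^*F_k(f)y_k\to0$ in the same sense for each
$f$. The terms of \eqref{e:diag} and \eqref{e:pair} increase as $\eps$
decreases, so their convergence for all $\eps$ is unaffected by
rescaling $f$. We therefore assume $\|f\|_\infty\leq1/2$ throughout this
section.

\subsection{Decomposition of the mass statistics}\label{S:decomposition}

Let $F$ be a trace-free Hermitian $N\times N$ matrix with
$\|F\|_{\rm op}\leq1$, and let $O$ be its off-diagonal part. Then
$\|O\|_{\rm op}\leq2$, the rows of $F$ have norm at most $1$, and
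$\be^*O\be=\be^*F\be$. For a unit vector $y$ put $\alpha=\be^*y$ and
write
\begin{equation}\label{e:split}
\begin{gathered}
Q:=y^*Fy=D+|\alpha|^2\be^*F\be+R,\\
D=\sum_jF_{jj}|y_j|^2,\qquad R=y^*Oy-|\alpha|^2\be^*O\be.
\end{gathered}
\end{equation}
Define $q$, $b(\eps)$ and $r(\eps)$ from $F$ and $y$ as in the
introduction, and set
\[
\Phi(\eps)=\bigl(b(\eps)/4\bigr)^{r(\eps)},\qquad
\Gamma=\max_{i\neq j}|\Re(F_{ij}\ov y_iy_j)|,\qquad
\Lambda=|\alpha|\max_i|y_i\,(O\be)_i|.
\]

In the next two lemmas, $y$ is a uniformly random permutation of a
\emph{fixed} unit vector. Thus $\alpha$, $\Phi(\eps)$ and
$\sum_j|y_j|^4$ are not random. We take $0<\eps<1$ and $N\geq N_0(\eps)$,
and the constants depend only on $\eps$. The proofs are in
Appendix~\ref{S:permuted}.

\begin{Lemma}[Diagonal part]\label{L:diagonal}
We have $\E D=0$ and
\begin{gather}
\E D^2=q\,\frac{N\sum_j|y_j|^4-1}{N-1},\label{e:D-variance}\\
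\P(|D|>\eps)\leq8\eps^{-1}\Phi(\eps^2/64),\label{e:D-upper}\\
\Phi(\eps)\leq4\eps^{-2}\,\P(|D|>\eps^2/4)+C_\eps N^{-2}.
\label{e:D-lower}
\end{gather}
\end{Lemma}

\begin{Lemma}[Off-diagonal part]\label{L:offdiagonal}
We have
\begin{gather}
\P(|R|>2\Gamma+2\Lambda+\eps)\leq C_\eps N^{-3/2},\label{e:R-upper}\\
\sum_{i\neq j}\P\bigl(|\Re(F_{ij}\ov y_iy_j)|>\eps\bigr)
\leq8\eps^{-4}\,\P(|Q|>\eps/4).\label{e:pair-lower}
\end{gather}
\end{Lemma}

We apply these with $F=F_k(f)$ and $y=y_k$, and add a subscript $k$ to
the quantities above. The law of $y_k$ is unchanged by an independent
uniform permutation. Hence both lemmas hold for $y_k$ once $\Phi$ and
$\sum_j|y_j|^4$ are replaced by their expectations.

\begin{Proposition}\label{P:remainder}
For every coefficient law the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\alpha_k|^2\to\lambda$ in probability. Under \eqref{e:mean},
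$|\alpha_k|^2\be^*F_k(f)\be\to0$ completely.
\item Condition \eqref{e:pair} holds if $n\geq2$ or $\E|\xi|^2<\infty$.
\item $R_k\to0$ in probability. If \eqref{e:pair} holds for all $\eps$,
then $R_k\to0$ completely.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $V=|\xi|^2$. For each fixed $A'>0$, Hoeffding's inequality gives
\begin{equation}\label{e:norm-lower}
\|\xi_k\|^2\geq\tfrac12N_k\,\E\min\{V,A'\}
\end{equation}
outside an event of probability at most $e^{-cN_k}$.

(a) If $\E V<\infty$, then $|\alpha_k|^2\to\lambda$ by the weak law of
large numbers. We claim that $\alpha_k\to0$ completely when $\lambda=0$.
For $A>0$ and $\xi_k\neq0$, Cauchy--Schwarz gives
\[
|\alpha_k|\leq
\frac{\bigl|N_k^{-1}\sum_j\xi_{j,k}\1_{\{|\xi_{j,k}|\leq A\}}\bigr|}
{N_k^{-1/2}\|\xi_k\|}
+\Bigl(\frac1{N_k}\sum_j\1_{\{|\xi_{j,k}|>A\}}\Bigr)^{1/2}.
\]
Both averages have bounded terms, so they are within any fixed distance
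of their means outside exponentially small events. The second term is
then small for large $A$. If $\E\xi=0$, so is the first, by
\eqref{e:norm-lower} with $A'=1$. If $\E V=\infty$, we fix $A$, bound
the numerator by $A$, and take $A'$ large in \eqref{e:norm-lower}. This
proves the claim. If $\lambda>0$, then \eqref{e:mean} gives
$\be^*F_k(f)\be\to0$, and $|\alpha_k|\leq1$.

(b) By exchangeability,
\begin{equation}\label{e:pair-moment}
\E|y_{i,k}y_{j,k}|^2\leq\frac1{N_k(N_k-1)},\qquad i\neq j.
\end{equation}
Since $\sum_{i,j}|F_k(f)_{ij}|^2\leq N_k$, the $k$th term of
\eqref{e:pair} is at most $\eps^{-2}/(N_k-1)$. This is summable if
$n\geq2$. Now let $\E V<\infty$. Only the pairs with
$|F_k(f)_{ij}|>\eps$ contribute, and there are at most $\eps^{-2}N_k$ of
them. Each requires $|y_{i,k}|,|y_{j,k}|>\eps$. By \eqref{e:norm-lower},
the $k$th term is at most
$\eps^{-2}N_k\bigl(\P(V>cN_k)^2+e^{-cN_k}\bigr)$ for some $c>0$. This is
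summable, because $N_k\P(V>cN_k)$ is bounded and
$\sum_k\P(V>cN_k)<\infty$.

(c) We first check that $\Lambda_k\to0$ completely. If $\E V=\infty$,
this follows from $\Lambda_k\leq2|\alpha_k|$ and the claim in (a). Let
$\E V<\infty$. The event $\Lambda_k>\eps$ requires $|y_{i,k}|>\eps/2$
for one of the at most $4\eps^{-2}$ indices with $|(O\be)_i|>\eps$. Its
probability is at most $4\eps^{-2}\P(V>cN_k)+e^{-cN_k}$, which is
summable. Finally, $\P(\Gamma_k>\eps)$ is at most the $k$th term of
\eqref{e:pair}, which tends to zero. Both assertions now follow from
\eqref{e:R-upper}.
\end{proof}

\subsection{Convergence in probability}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(i)}]
All terms in \eqref{e:split} are bounded, and $R_k\to0$ in probability.
Also $\E(D_k|\alpha_k|^2)=0$, since $\alpha_k$ is permutation invariant
and $D_k$ has mean zero under a uniform permutation. Thus
\eqref{e:D-variance} and Proposition~\ref{P:remainder}(a) give
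\[
\E Q_k^2=q_k(f)\,\E\sum_j|y_{j,k}|^4
+\lambda^2\bigl(\be^*F_k(f)\be\bigr)^2+o(1).
\]
By Lemma~\ref{L:stability}(a), $\E\sum_j|y_{j,k}|^4$ is comparable to
$\eta_k$. Hence $Q_k\to0$ in probability if and only if
$\eta_kq_k(f)\to0$ and $\lambda\,\be^*F_k(f)\be\to0$. By
\eqref{e:quadratic}, the last condition holds for all $f$ exactly when
\eqref{e:mean} does.
\end{proof}

\subsection{Almost-sure convergence}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
By \eqref{e:D-upper}, \eqref{e:D-lower} and $\sum_kN_k^{-2}<\infty$,
condition \eqref{e:diag} holds for all $\eps$ if and only if $D_k\to0$
completely.

\emph{Sufficiency.} Under the three conditions, each term on the right
of \eqref{e:split} tends to zero completely, by
Proposition~\ref{P:remainder}. So $Q_k\to0$ almost surely, whatever the
coupling.

\emph{Necessity.} By pairwise independence, $Q_k\to0$ completely. Part
(i) gives \eqref{e:mean}, and \eqref{e:pair-lower} gives \eqref{e:pair}.
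By Proposition~\ref{P:remainder}, the last two terms in \eqref{e:split}
tend to zero completely. Therefore so does $D_k$, and \eqref{e:diag}
follows.

The final assertion of the theorem is Proposition~\ref{P:remainder}(b).
\end{proof}

\subsection{Moment conditions and the choice of bases}

\begin{proof}[Proof of Theorem~\ref{T:moments}]
(i) \emph{Sufficiency.} It is enough to show that
$\|\xi_k\|^2/t_k\to1$ and $\hM_{s_k}\to\meq$. In mode (P) this follows
from Lemma~\ref{L:stability}(b) and Theorem~\ref{T:main}(i).

In modes (I) and (N), multiply the coefficients by independent symmetric
signs, which we take nested in mode (N). The new coefficients are
centered, while $\|\xi_k\|$ and $D_k$ are unchanged. After rescaling,
the results of \cite{BB} quoted in the introduction apply to them. They
give $\|\xi_k\|^2\sim N_k\E|\xi|^2\sim t_k$ and $Q_k\to0$ almost surely
for the new coefficients. By \eqref{e:split} and
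Proposition~\ref{P:remainder}, $D_k\to0$ almost surely. The same
proposition now gives $Q_k\to0$ almost surely for the original
coefficients.

\emph{Necessity.} Testing against $1$ gives $\|\xi_k\|^2/c_k\to1$, and
hence $\hM_{s_k}\to\meq$. Theorem~\ref{T:main}(i) gives \eqref{e:mean}.
Lemma~\ref{L:stability}(b) gives $c_k\sim t_k$ and the mass condition of
mode (P). In the other modes, almost surely $\|\xi_k\|^2\leq2t_k$ for
large $k$. Lemma~\ref{L:dominant}, with $V=|\xi|^2$, $C=9$ and
$J_k=\{1,\ldots,N_k\}$, then gives the mass condition.

(ii) Sufficiency follows from (i), and \eqref{e:mean} is necessary by
Theorem~\ref{T:main}(i). Choose $f$ and $\gamma>0$ with
$q_k(f)\geq2\gamma^2$ for large $k$. In mode (P) we get $\eta_k\to0$,
and Lemma~\ref{L:stability}(b) applies.

For the other modes let $J_k=\{j:|F_k(f)_{jj}|>\gamma\}$, so that
$\#J_k\geq\gamma^2N_k$. On the event $E_k$ of Lemma~\ref{L:dominant},
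some $j\in J_k$ has $1-|y_{j,k}|^2\leq8/C$. Then
$|Q_k-F_k(f)_{jj}|\leq4\sqrt{8/C}$, so $|Q_k|>\gamma/2$ if $C$ is large.
Hence almost surely only finitely many $E_k$ occur, and the lemma gives
the mass condition.

(iii) This follows from (i), (ii), Theorem~\ref{T:main}(i) and
Lemma~\ref{L:bases}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:bases}]
Sufficiency follows from Theorem~\ref{T:main}, using $\eta_k\leq1$,
$r_k(\eps)\geq1$ and \eqref{e:pair-moment}.

For necessity take $\xi$ rotation invariant with
$\P(|\xi|^2>t)=t^{-1/2}$ for $t\geq1$. Then $t_k\sim4N_k^2$, and
$\P(Ct_k<|\xi|^2\leq2Ct_k)\geq c_C/N_k$ for each $C\geq1$. Hence $\eta_k$
is bounded below, and so is $\P(r_k(\eps)=1)$, by \eqref{e:eighth}. This
forces $q_k(f)\to0$ in mode (P) and the first condition of
\eqref{e:universal} in mode (I). Next fix $i\neq j$. With probability at
least $cN_k^{-2}$, both $|\xi_{i,k}|^2$ and $|\xi_{j,k}|^2$ lie in
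$(t_k,2t_k]$ and the other squares sum to at most $8t_k$. In that case
$|y_{i,k}y_{j,k}|>1/12$. By rotation invariance we then have
$|\Re(F_k(f)_{ij}\ov y_{i,k}y_{j,k})|\geq|F_k(f)_{ij}|/24$ with
conditional probability at least $2/3$. So \eqref{e:pair} implies the
second condition.
\end{proof}

\begin{Example}[Kac polynomials]\label{Ex:torus}
Let $X=\mathbf P^n$, $L=\mathcal O(1)$ and $h=(n+1)h_{\rm FS}$, and let
$\mu$ be Haar measure on $(S^1)^n$. The monomials are orthonormal and
have pointwise norm $1$ on the torus. Thus $\meq=\mu$ and $F_k(f)$ has
zero diagonal. For every law with $\lambda=0$, the mass therefore
equidistributes in probability, and almost surely if $n\geq2$. For $n=1$
and $f=\Re z$, the matrix $F_k(f)$ has $2k$ entries equal to $1/2$, so
the second series in \eqref{e:universal} diverges. Almost-sure
convergence then fails for independent rows with the law used in the
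last proof. In particular \eqref{e:pair} cannot be omitted.
\end{Example}

\section{Equidistribution of zeros}\label{S:Zeros}

\subsection{An exponential deviation estimate}

We show that a section which is too small on an open set nearly
satisfies a number of linear conditions proportional to $N_k$. The next
lemma bounds the probability of this. It is a quantitative form of
Odlyzko's argument \cite{Odl} for random sign vectors in a subspace.

\begin{Lemma}[Small balls]\label{L:small-ball}
Let $\mathfrak p$ be a positive semidefinite Hermitian form on $\C^N$
with $\mathfrak p(v)\geq\|v\|^2$ on a subspace of dimension $d\geq1$. If
the coordinates of $z$ are independent copies of $\xi$, then
$\P(\mathfrak p(z)\leq\rho^2)\leq\mathcal L(2N\rho)^d$.
\end{Lemma}

\begin{proof}
By the min--max principle, $\mathfrak p$ has at least $d$ eigenvalues
that are at least $1$. So $\mathfrak p(v)\geq\|Uv\|^2$ for all $v$, where
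$U$ is a $d\times N$ matrix with $UU^*=I$. Choose a set $J$ of $d$
columns maximizing $|\det U_J|$. By Cramer's rule the entries of
$G=U_J^{-1}U$ have modulus at most $1$. Hence $U_J^{-1}=GU^*$ has norm at
most $N$. Condition on the coordinates outside $J$. Any two values of
$(z_j)_{j\in J}$ with $\|Uz\|\leq\rho$ are at distance at most $2N\rho$.
Thus each of these $d$ independent coordinates must lie in a fixed disc
of radius $2N\rho$.
\end{proof}

\begin{Proposition}[Lower bound on open sets]\label{P:open}
Let $B\subset X$ be open and nonempty, and let $a<\sup_BP$. There is
$c>0$, independent of the law and the bases, such that for large $k$
\[
\P\bigl(\sup\nolimits_Bu_k\leq a\bigr)\leq\mathcal L(e^{-ck})^{ck^n}.
\]
\end{Proposition}

\begin{proof}
Choose $\gamma>0$ with $a+2\gamma<\sup_BP$. By Lemma~\ref{L:Siciak}
there are $\sigma\in H^0(X,L^m)$ and a ball $B'\subset B$ such that
$|\sigma|_{h^m}\leq1$ on $K$ and
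$|\sigma|^2_{h_0^m}\geq e^{m(a+2\gamma)}$ on $B'$. Let $\nu$ be the
normalized restriction of $dV$ to $B'$.

For $0\neq\tau\in H^0(X,L^\ell)$, the function
$v=\ell^{-1}\log\bigl(|\tau|^2_{h_0^\ell}/\sup_X|\tau|^2_{h_0^\ell}\bigr)$
is $\theta$-psh with supremum $0$. By compactness, $\int v\,d\nu$ is
bounded below independently of $\ell$ and $\tau$. Jensen's inequality
and the boundedness of $\phi$ give a constant $C$ with
\[
\int|\tau|^2_{h_0^\ell}\,d\nu\geq e^{-C\ell}\sup_K|\tau|^2_{h^\ell}.
\]
Fix $0<\delta<1/2$ with $\delta(C+|a+2\gamma|)<\gamma$, and write
$k=pm+\ell$ with $\delta k\leq\ell<\delta k+m$. For large $k$, every
section $s=\sigma^p\tau$ satisfies
\[
\int|s|^2_{h_0^k}\,d\nu
\geq e^{(k-\ell)(a+2\gamma)-C\ell}\sup_K|\tau|^2_{h^\ell}
\geq e^{k(a+\gamma)}\|s\|_k^2.
\]
So the form $\mathfrak p(s)=e^{-k(a+\gamma)}\int|s|^2_{h_0^k}\,d\nu$
dominates $\|s\|_k^2$ on the subspace $\sigma^pH^0(X,L^\ell)$, whose
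dimension is $N_\ell\sim\delta^nN_k$. If $\sup_Bu_k\leq a$, then
$\mathfrak p(s_k)\leq e^{-\gamma k}$. By Lemma~\ref{L:small-ball}, this
has probability at most $\mathcal L(2N_ke^{-\gamma k/2})^{N_\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zeros}\textup{(i)}]
Let $(B_i)_{i\geq1}$ be a base of nonempty open sets of $X$. We claim
that, for some integer $p$, every $v\in\PSH(X,\theta)$ with
\begin{equation}\label{e:finite-test}
v\leq P+1/p,\qquad
\sup\nolimits_{B_i}v>\sup\nolimits_{B_i}P-1/p\quad(1\leq i\leq p)
\end{equation}
satisfies $\|v-P\|_{L^1}\leq\eps$. Otherwise choose a counterexample
$v_p$ for each $p$. The suprema of the $v_p$ are bounded, so a
subsequence converges in $L^1$ to a $\theta$-psh function $v\leq P$ with
$v\neq P$. Hartogs' lemma gives $\sup_{\ov{B_i}}v\geq\sup_{B_i}P$ for
all $i$. Shrinking $B_i$ to a point and using the upper semicontinuity
of $v$, we get $v\geq P$. This contradiction proves the claim.

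Suppose that $\max_j|\xi_{j,k}|\leq e^{ck}$. If $c$ is small and $k$ is
large, then $u_k\leq P+1/p$, by \eqref{e:envelope} and the
Bernstein--Markov property. Proposition~\ref{P:open} bounds the
probability that $u_k$ violates any of the other $p$ conditions in
\eqref{e:finite-test}; this includes the event $s_k=0$. Decreasing $c$
gives the stated estimate.
\end{proof}

\subsection{Random zero currents and sharpness}

Write $W=\log^+|\xi|$ and $W_{j,k}=\log^+|\xi_{j,k}|$.

\begin{proof}[Proof of Theorem~\ref{T:zeros}\textup{(ii)}]
For $c>0$ consider the property that
\begin{equation}\label{e:max}
\max_jW_{j,k}\leq ck
\end{equation}
holds with probability tending to $1$ in mode (P), or almost surely for
all large $k$ in modes (I) and (N). The logarithmic condition implies
this property for every $c$, and follows from it for a single $c$.
Indeed, in mode (P) the property means $N_k\P(W>ck)\to0$. In mode (I) it
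means $\sum_kN_k\P(W>ck)<\infty$, that is, $\E W^{n+1}<\infty$; this
summability gives \eqref{e:max} under every coupling. In mode (N), the
Borel--Cantelli lemmas show that $\limsup_jj^{-1/n}W_j$ is almost surely
$0$ if $\E W^n<\infty$, and $\infty$ otherwise.

\emph{Sufficiency.} As $\xi$ is not constant, $\mathcal L(\rho)<1$ for
small $\rho$. The bound in part (i) is therefore summable, and together
with \eqref{e:max} it gives $u_k\to P$.

\emph{Necessity.} If $\|u_k-P\|_{L^1}\leq1$, then $\sup_Xu_k$ is bounded
above by a constant, by compactness. By \eqref{e:norms},
$\|\xi_k\|\leq e^{Ck}$ with $C$ deterministic. Thus \eqref{e:max} holds
with $c=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zeros}\textup{(iii)}]
Sufficiency follows from (ii) by applying $dd^c$. For necessity we may
assume $\P(W>0)>0$. Choose $x_0$ with $P(x_0)>-\infty$. Vanishing at
$x_0$ to order at least $\delta k$ imposes at most $(\delta k+1)^n$
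linear conditions. For small $\delta>0$ we can therefore choose the
bases so that $S_{j,k}$ vanishes to this order for all $j$ in a set
$J_k$ with $\#J_k\geq N_k/2$. For $M>0$ let
\[
G_k=\{\text{some }j\in J_k\text{ satisfies }
W_{j,k}>W_{i,k}+Mk\text{ for all }i\neq j\}.
\]
On $G_k$ we have $|\xi_{i,k}|\leq e^{-Mk}|\xi_{j,k}|$ for $i\neq j$. Let
$B_\rho$ be the coordinate ball of radius $\rho$ about $x_0$. By
\eqref{e:norms} and the Schwarz lemma, on $G_k$,
\[
\sup_X|s_k|_{h_0^k}\geq e^{-C_0k}|\xi_{j,k}|,\qquad
\sup_{B_\rho}|s_k|_{h_0^k}\leq
|\xi_{j,k}|\bigl(e^{C_1k}\rho^{\delta k}+\sqrt{N_k}\,e^{(C_0-M)k}\bigr),
\]
with $C_1$ independent of $k$, $M$ and small $\rho$. Fix $\rho$ so small
and $M$ so large that these bounds give
\[
u_k-\sup\nolimits_Xu_k\leq P(x_0)-\sup\nolimits_XP-1
\quad\text{on }B_\rho.
\]
Now $P>P(x_0)-1/2$ on a subset of $B_\rho$ of positive measure. So on
$G_k$ the $L^1$ distance from $u_k-\sup_Xu_k$ to $P-\sup_XP$ is at least
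a positive constant. If the zero currents converge to $T_{\rm eq}$, this
distance tends to zero. Hence $\P(G_k)\to0$ in mode (P), and almost
surely only finitely many $G_k$ occur in modes (I) and (N).

In modes (I) and (N), apply Lemma~\ref{L:dominant} to $V=W^n$, with the
numbers $t_k\geq cN_k$ attached to this variable. On $E_k$ we have
$W_{j,k}-W_{i,k}>(C^{1/n}-8^{1/n})t_k^{1/n}$ for $i\neq j$. Thus
$E_k\subset G_k$ for large $C$, and the lemma gives the logarithmic
condition.

In mode (P), let $a(x)=\inf\{t\geq0:\P(W>t)\leq1/x\}$ for $x\geq1$, so
that $\P(W>a(x))\leq1/x\leq\P(W\geq a(x))$. Fix $A>1$. If
$a(2AN_k)>a(N_k)+Mk$, then
\[
\P(G_k)\geq\frac{N_k}2\cdot\frac1{2AN_k}
\Bigl(1-\frac1{N_k}\Bigr)^{N_k-1}\geq\frac1{16A}.
\]
Therefore $a(2AN_k)\leq a(N_k)+Mk$ for large $k$. For large $x$ choose
$k$ with $x/2\leq N_k\leq x$. Then $a(Ax)\leq a(x)+M'x^{1/n}$, where $M'$
does not depend on $A$. Iteration gives
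$\limsup_{x\to\infty}x^{-1/n}a(x)\leq M'/(A^{1/n}-1)$. Letting
$A\to\infty$, we get $a(x)=o(x^{1/n})$, and hence $\P(W>x)=o(x^{-n})$.
\end{proof}

\appendix

\section{Quadratic forms in a randomly permuted vector}\label{S:permuted}

We keep the notation of Section~\ref{S:decomposition}. Write the fixed
unit vector as $x$, with $|x_1|\geq\cdots\geq|x_N|$, and let
$y_{\pi(a)}=x_a$ for a uniform permutation $\pi$.

\subsection{The diagonal part}

\begin{proof}[Proof of Lemma~\ref{L:diagonal}]
Put $w_a=|x_a|^2$ and $d_j=F_{jj}$. Then $D=\sum_aw_ad_{\pi(a)}$, with
$\sum w_a=1$, $|d_j|\leq1$ and $\sum d_j=0$. We have $\E d_{\pi(a)}=0$,
$\E d_{\pi(a)}^2=q$ and $\E d_{\pi(a)}d_{\pi(a')}=-q/(N-1)$ for
$a\neq a'$. This gives $\E D=0$ and \eqref{e:D-variance}.

\smallskip\noindent\emph{Upper bound.}
Let $\delta=\eps^2/64$, $b=b(\delta)$, $r=r(\delta)$ and
$Y_a=d_{\pi(a)}\1_{\{|d_{\pi(a)}|>\delta\}}$. Then $\P(Y_a\neq0)=b$ and
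$|\E Y_a|\leq\delta$. Since $|D|\leq\delta+\sum_aw_a|Y_a|$, Markov's
inequality gives $\P(|D|>\eps)\leq2b/\eps$. This proves
\eqref{e:D-upper} if $r=1$ or $b=0$.

Let $r\geq2$ and $b>0$. Then $\sum_{a<r}w_a<\delta$, so
$w_a\leq u:=2\delta/r$ for $a\geq r$. The sum $Z=\sum_{a\geq r}w_aY_a$
satisfies $|D-Z|\leq2\delta$ and $|\E Z|\leq\delta$. Hence $|D|>\eps$
implies $|Z-\E Z|>\eps/2$. We follow the proof of Bennett's inequality.
The entries of a uniformly permuted list are negatively associated
\cite{JP}. Since $w_a\geq0$, this gives
$\E e^{tZ}\leq\prod_{a\geq r}\E e^{tw_aY_a}$ for real $t$. With
$g(t)=e^t-1-t$ we also have $\E e^{t(Y_a-\E Y_a)}\leq e^{bg(|t|)}$. By
convexity, $g(\ell w_a/u)\leq(w_a/u)g(\ell)$ for $\ell>0$ and $a\geq r$.
Therefore
\[
\P(|Z-\E Z|>\eps/2)
\leq2\exp\Bigl(-\frac1u\Bigl(\frac{\ell\eps}2-bg(\ell)\Bigr)\Bigr).
\]
Take $\ell=\log(1+v)$ with $v=\eps/(2b)$, and use
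$(1+v)\log(1+v)-v\geq\frac v2\log(1+v)$. The right side is at most
\[
2(1+v)^{-\eps/(4u)}=2(1+v)^{-8r/\eps}\leq2(b/4)^r,
\]
because $(1+v)^{8/\eps}\geq8v/\eps=4/b$. This proves \eqref{e:D-upper}.

\smallskip\noindent\emph{Lower bound.}
Now let $b=b(\eps)>0$ and $r=r(\eps)$. After replacing $F$ by $-F$ if
necessary, the set $I=\{j:d_j>\eps\}$ has $p\geq bN/2$ elements. If
$r>\eps^2N/4$, then $\Phi(\eps)\leq4^{-r}\leq C_\eps N^{-2}$. If
$r-1>p/2$, then $r\geq2$ and $b/4<r/N$, so
$\Phi(\eps)\leq(r/N)^24^{2-r}\leq4N^{-2}$. In the remaining case,
\[
\P\bigl(\pi(1),\ldots,\pi(r)\in I\bigr)
=\prod_{a=0}^{r-1}\frac{p-a}{N-a}
\geq\Bigl(\frac p{2N}\Bigr)^r\geq\Phi(\eps).
\]
Condition on such values of $\pi(1),\ldots,\pi(r)$. The first $r$ terms
of $D$ sum to at least $\eps^2$. Every other $d_{\pi(a)}$ has conditional
mean at least $-r/(N-r)\geq-\eps^2/3$. So $D$ has conditional mean at
least $\eps^2/2$. As $D\leq1$, it exceeds $\eps^2/4$ with conditional
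probability at least $\eps^2/4$. This proves \eqref{e:D-lower}.
\end{proof}

\subsection{The off-diagonal part}

For a set $\mathcal A$ of permutations, let $d_T(\sigma,\mathcal A)$ be
the distance from $0$ to the convex hull of the vectors
$(\1_{\{\sigma(j)\neq\tau(j)\}})_j$, $\tau\in\mathcal A$. Talagrand's
inequality \cite[Theorem~5.1]{Tal} gives
$\P(\mathcal A)\,\P(d_T(\sigma,\mathcal A)\geq t)\leq e^{-t^2/16}$ for
uniform $\sigma$. Let $v$ be a complex vector with entries of modulus at
most $u$. Then $v^\sigma=(v_{\sigma(j)})_j$ lies within
$2u\,d_T(\sigma,\mathcal A)$ of the convex hull of
$\{v^\tau:\tau\in\mathcal A\}$. Apply this to the sublevel sets of a
convex $\ell$-Lipschitz function $\varphi$, as in
\cite[Theorem~3.1]{ACW}. If $\operatorname{Med}$ is a median of
$\varphi(v^\sigma)$, we obtain
\begin{equation}\label{e:Talagrand}
\P\bigl(|\varphi(v^\sigma)-\operatorname{Med}|\geq t\bigr)
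\leq4e^{-t^2/(64\ell^2u^2)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:offdiagonal}]
Let $m=\lfloor N^{1/24}\rfloor$. Write $y=y'+y''$, where $y'$ carries the
entries $x_1,\ldots,x_m$. Let $J$ be the complement of
$\{\pi(1),\ldots,\pi(m)\}$, and let $\E'$ denote expectation given
$\pi(1),\ldots,\pi(m)$.

\smallskip\noindent\emph{The small entries.}
Under this conditioning, $y''$ is a uniform arrangement on $J$ of numbers
of modulus at most $m^{-1/2}$. The function
$\varphi(y'')=\|(2I+O)^{1/2}(y'+y'')\|$ is convex and $2$-Lipschitz. On
these arrangements it is at most $2$, and $\varphi^2=2+y^*Oy$. By
\eqref{e:Talagrand},
\begin{equation}\label{e:tail-concentration}
\P\bigl(|y^*Oy-\E'y^*Oy|>\eps/2\bigr)\leq C_\eps e^{-c_\eps m}.
\end{equation}
Put $\zeta=\sum_{a>m}x_a$. Averaging over the arrangements gives
\[
\E'y^*Oy=y'^*Oy'+2\Re\Bigl(\frac{\zeta}{N-m}\,y'^*O\1_J\Bigr)
+\frac{|\zeta|^2-\sum_{a>m}|x_a|^2}{(N-m)(N-m-1)}\,\1_J^*O\1_J.
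\]
Both $|N^{-1/2}\zeta-\alpha|$ and $\|N^{-1/2}\1_J-\be\|$ are at most
$\sqrt{m/N}$. Hence
\begin{equation}\label{e:conditional-mean}
\bigl|\E'y^*Oy-|\alpha|^2\be^*O\be\bigr|
\leq|y'^*Oy'|+2|\alpha|\,|y'^*O\be|+C\sqrt{m/N}.
\end{equation}

\smallskip\noindent\emph{The large entries.}
Call a pair $\{i,j\}$ \emph{linked} if $|O_{ij}|>m^{-2}$, and an index
$i$ \emph{marked} if $|(O\be)_i|>m^{-1}$. Each index is linked to at most
$m^4$ others, and at most $4m^2$ indices are marked. Reveal
$\pi(1),\ldots,\pi(m)$ one at a time. By a union bound, they contain two
distinct linked pairs or two marked indices with probability at most
\[
m^4\Bigl(\frac{m^4}{N-3}\Bigr)^2+m^2\Bigl(\frac{4m^2}{N-1}\Bigr)^2
\leq CN^{-3/2}.
\]
Outside this event, $\sum_{a\leq m}|x_a|\leq\sqrt m$ gives
\[
|y'^*Oy'|\leq2\Gamma+m^{-1},\qquad
|\alpha|\,|y'^*O\be|\leq\Lambda+m^{-1/2}.
\]
Together with \eqref{e:tail-concentration} and
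\eqref{e:conditional-mean}, this proves \eqref{e:R-upper}.

\smallskip\noindent\emph{Isolating one pair.}
The left side of \eqref{e:pair-lower} equals $\sum_{a\neq b}\P(A_{ab})$,
where
\[
A_{ab}=\bigl\{|\Re(F_{\pi(a)\pi(b)}\ov x_ax_b)|>\eps\bigr\}.
\]
This event is empty unless $a,b<\eps^{-2}$. Fix such $a\neq b$, and put
$a'=N-1$ and $b'=N$. Let $y+v$ be obtained from $y$ by exchanging the
entries $x_a$ and $x_{a'}$, and $y+w$ by exchanging $x_b$ and $x_{b'}$.
The vectors $y$, $y+v$, $y+w$ and $y+v+w$ have the same law, and
\[
Q(y+v+w)-Q(y+v)-Q(y+w)+Q(y)=2\Re(v^*Fw).
\]
Here
\[
v^*Fw=\ov{(x_a-x_{a'})}\,(x_b-x_{b'})
\bigl(F_{\pi(a)\pi(b)}-F_{\pi(a)\pi(b')}-F_{\pi(a')\pi(b)}
+F_{\pi(a')\pi(b')}\bigr).
\]
We have $|x_{a'}|,|x_{b'}|\leq(N-1)^{-1/2}$. Given $\pi(a)$ and $\pi(b)$,
each of the last three matrix entries has second moment at most
$1/(N-3)$. For large $N$, it follows that
$|v^*Fw-F_{\pi(a)\pi(b)}\ov x_ax_b|\leq\eps/2$ with conditional
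probability at least $1/2$. If $A_{ab}$ also occurs, then
$|2\Re(v^*Fw)|>\eps$, so one of the four values of $|Q|$ exceeds
$\eps/4$. Thus $\P(A_{ab})\leq8\,\P(|Q|>\eps/4)$. Summing over $a,b$
proves \eqref{e:pair-lower}.
\end{proof}

\section{Dominant coefficients}\label{S:dominant}

For a single iid sequence, the conditions under which the largest term
is negligible compared with the sum are classical; see O'Brien
\cite{OB}. We prove the variants used above.

Let $V\geq0$ satisfy $\P(V>0)>0$, and let $(V_{j,k})_{j\leq N_k}$ be rows
of independent copies of $V$. For $t>0$ put $H(t)=\E\min\{V,t\}$ and
$\psi(t)=t/H(t)$, and put $\psi(0)=0$. On $(0,\infty)$ the function
$\psi$ is continuous and nondecreasing, and it tends to infinity. It is
strictly increasing where it exceeds $1/\P(V>0)$, and
$\psi(\eps t)\geq\eps\psi(t)$ for $0<\eps\leq1$. Thus for large $k$ there
is a unique $t_k$ with $\psi(t_k)=N_k$. We have $t_k\to\infty$ and
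$t_k=N_kH(t_k)\geq cN_k$. For $V=|\xi|^2$ this is the number in
\eqref{e:t-eta}.

The sum $T_k=\sum_j\min\{V_{j,k}/t_k,1\}$ has mean $1$, and
$\P(V>t_k)\leq1/N_k$. Hence
\begin{equation}\label{e:eighth}
\P\Bigl(\sum_jV_{j,k}\leq8t_k\Bigr)
\geq\Bigl(1-\frac1{N_k}\Bigr)^{N_k}-\P(T_k>8)\geq\frac18.
\end{equation}

\begin{Lemma}[Relative stability]\label{L:stability}
Let $V=|\xi|^2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\eta_k/648\leq\E\sum_j|y_{j,k}|^4\leq9\eta_k$.
\item The following are equivalent: the mass condition of mode
\textup{(P)}; $\eta_k\to0$; and $\|\xi_k\|^2/c_k\to1$ in probability for
some constants $c_k$. If they hold, then $c_k\sim t_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $\operatorname{Var}T_k\leq\eta_k$ and
$\P(\max_jV_{j,k}>t_k)\leq\eta_k$. So outside an event of probability at
most $5\eta_k$, both $T_k\geq1/2$ and $\max_jV_{j,k}\leq t_k$. In that
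case $\sum_j|y_{j,k}|^4\leq4\sum_j\min\{V_{j,k}/t_k,1\}^2$, which gives
the upper bound. By \eqref{e:eighth},
\[
\E\sum_j|y_{j,k}|^4\geq\frac{N_k}8\,\E\frac{V^2}{(V+8t_k)^2}
\geq\frac{\eta_k}{8\cdot81}.
\]

(b) Since $H(t)=\E V\1_{\{V\leq t\}}+t\P(V>t)$, the mass condition says
that $\psi(t)\P(V>t)\to0$ as $t\to\infty$. It implies $\eta_k\to0$,
because for $0<\eps<1$
\[
\eta_k\leq\eps+N_k\P(V>\eps t_k)
\leq\eps+\eps^{-1}\psi(\eps t_k)\P(V>\eps t_k).
\]
Conversely, for large $t$ choose $k$ with $N_k<\psi(t)\leq2N_k$. Then
$t>t_k$, so $\psi(t)\P(V>t)\leq2\eta_k$.

If $\eta_k\to0$, the two estimates at the start of the proof give
$\|\xi_k\|^2/t_k\to1$ in probability. Suppose finally that
$\|\xi_k\|^2/c_k\to1$ in probability; then $c_k\to\infty$. Let
$(V'_{j,k})$ be an independent copy of the row. By L\'evy's inequality,
\[
\P\Bigl(\max_j|V_{j,k}-V'_{j,k}|>\eps c_k\Bigr)
\leq2\,\P\Bigl(\Bigl|\sum_j(V_{j,k}-V'_{j,k})\Bigr|>\eps c_k\Bigr)
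\longrightarrow0.
\]
Hence $N_k\P(V>2\eps c_k)\P(V\leq\eps c_k)\to0$, and the last factor
tends to $1$. It follows that $\max_j|y_{j,k}|\to0$ in probability, so
$\eta_k\to0$ by (a). Comparing the two normalizations gives
$c_k\sim t_k$.
\end{proof}

\begin{Lemma}[One dominant coefficient]\label{L:dominant}
Let $C>8$ and $0<c\leq1$. Let $J_k\subset\{1,\ldots,N_k\}$ be
deterministic sets with $\#J_k\geq cN_k$, and put
\[
E_k=\Bigl\{\text{some }j\in J_k\text{ satisfies }V_{j,k}>Ct_k
\text{ and }\sum_{i\neq j}V_{i,k}\leq8t_k\Bigr\}.
\]
Suppose that almost surely only finitely many $E_k$ occur. Then
$\E V^{1+1/n}<\infty$ if the rows are pairwise independent, and
$\E V<\infty$ if they are nested.
\end{Lemma}

\begin{proof}
We first show that $\E\psi(V)<\infty$ implies $\E V<\infty$. Since $H$
and $\psi$ are nondecreasing, $\psi(v)\geq\min\{v,t\}/H(t)$ for all
$v,t>0$. Hence
\[
\E\,\psi(V)\1_{\{V>a\}}\geq\frac{H(t)-a}{H(t)}.
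\]
If $\E V=\infty$, letting $t\to\infty$ shows that the left side is at
least $1$ for every $a$, so $\psi(V)$ is not integrable.

The events defining $E_k$ are disjoint for distinct $j$. So
\eqref{e:eighth} gives $\P(E_k)\geq\frac c8N_k\P(V>Ct_k)$. Also,
$N_k<\psi(V)/C$ implies $N_k<\psi(V/C)$, and hence $V>Ct_k$.

\smallskip\noindent\emph{Pairwise independent rows.}
Here $\sum_k\P(E_k)<\infty$, so
$\E\sum_kN_k\1_{\{N_k<\psi(V)/C\}}<\infty$. Since $N_k\asymp k^n$, this
means $\E\psi(V)^{1+1/n}<\infty$. Thus $\E V<\infty$, and the bound
$\psi(v)\geq v/\E V$ gives $\E V^{1+1/n}<\infty$.

\smallskip\noindent\emph{Nested rows.}
Choose $k_i$ so that $n_i=N_{k_i}$ satisfies
$2/c\leq n_i/n_{i-1}\leq4/c$. Define $E_i'\subset E_{k_i}$ by requiring
in addition that $j>n_{i-1}$, and put $p_i=n_i\P(V>Ct_{k_i})$. At least
$cn_i/2$ indices remain, so $\P(E_i')\geq cp_i/16$. For $l<i$ the event
$E_l'$ depends only on the first $n_{i-1}$ variables. Therefore
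\[
\P(E_l'\cap E_i')\leq\P(E_l')\,p_i\leq\frac{16}c\,\P(E_l')\P(E_i').
\]
If $\sum_ip_i=\infty$, the Kochen--Stone lemma \cite{KS} would give
infinitely many $E_i'$ with positive probability. So $\sum_ip_i<\infty$,
and $\E\sum_in_i\1_{\{n_i<\psi(V)/C\}}<\infty$. The ratios $n_i/n_{i-1}$
are bounded, so $\E\psi(V)<\infty$, and hence $\E V<\infty$.
\end{proof}

\end{document}
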